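\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\allowdisplaybreaks

\begin{document}

\title[Guichard nets with a continuous symmetry]{Guichard Nets with a Continuous Symmetry\\ and the Associated Conformally Flat Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
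\subjclass[2020]{53C42, 53A31, 37K25}

\begin{abstract}
We classify the Guichard nets that are invariant under a one-parameter group of symmetries. Dos Santos and Tenenblat treated two-dimensional symmetry groups of Lam\'e's system and left the dilation invariant solutions open. We work with the full point symmetry group of the nets, which has dimension $14$. For a non-characteristic symmetry, the invariant nets form a six-parameter family, and their angle functions continue analytically without poles. For a translation they are given explicitly by two-phase solutions of the sine-Gordon equation, that is, by hyperelliptic functions of genus two. For a dilation they are governed by Dubrovin's isomonodromy system of rank four. The characteristic translations are classified as well. We thus obtain all generic conformally flat hypersurfaces of the four-sphere that admit a one-parameter group of M\"obius transformations.
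\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cartan \cite{Cartan}, a hypersurface of dimension at least four in a space form is conformally flat exactly when it is quasi-umbilical. In dimension three there is a second class, the \emph{generic} conformally flat hypersurfaces, which have three distinct principal curvatures. Their local classification remains open. The classical examples, due to Lafontaine \cite{Laf}, are the cylinders, cones and rotation hypersurfaces over surfaces of constant curvature.

Hertrich-Jeromin \cite{HJ1,HJ2} showed that these hypersurfaces correspond to Guichard nets. These are the triply orthogonal systems whose Lam\'e coefficients satisfy $l_1^2-l_2^2+l_3^2=0$. Up to M\"obius transformations, a net is described by one angle function $\ph$. Suyama \cite{Suy} identified Lafontaine's examples with the case in which $\ph$ does not depend on one of the coordinates. The cyclic nets were classified by Hertrich-Jeromin and Suyama \cite{HS1}; see also \cite{STo}. The general equations form an integrable system \cite{DT,FP}, and their initial value problem was studied in \cite{BHS}.

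Dos Santos and Tenenblat \cite{ST} computed the five-dimensional symmetry algebra of Lam\'e's system with the Guichard condition. They then found the solutions invariant under two-dimensional groups of translations and dilations of the coordinates. The most interesting ones are elliptic functions of one linear form. The nets whose angle depends on one linear form were studied independently in \cite{HS2}, under the name of Bianchi-type nets. With only one symmetry, the reduced equations are still partial differential equations, and the dilation invariant case was left open in \cite{ST}. Apart from the coordinate translations, we know of no treatment of one-dimensional groups.

In this paper we classify the nets with \emph{any} continuous symmetry. We first determine the full point symmetry group of Guichard nets (Theorem~\ref{t:sym}). It has dimension $14$, and part of it does not act on the Lam\'e coefficients. A one-parameter subgroup that leaves a net invariant acts on the coordinates by translations or by dilations. Let $Y=\sum y_i\partial_i$ be the generator of this action. We call $Y$ \emph{non-characteristic} at the points where
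\begin{equation}\label{Delta}
\Delta=(y_1^2+y_2^2)(y_2^2+y_3^2)(y_1^2-y_3^2)\neq0 .
\end{equation}
At such a point the invariant angles are in bijection with their $2$-jets, so they depend on exactly six parameters (Theorem~\ref{t:jets}). They continue analytically along every path on which $\Delta\ne0$ (Theorem~\ref{t:global}).

For a non-characteristic translation we integrate the equations explicitly. After a linear change of variables they no longer depend on the direction of $Y$. Their general solution is
\[
e^{-2\ii\ph}=\kappa^{-2}\,\wp_{12}(t/\kappa+t_0,\;s+s_0),
\]
where $s,t$ are linear forms in the coordinates and $\wp_{12}$ is a Kleinian function of genus two (Theorem~\ref{t:genus2}). This is the counterpart of the elliptic solutions of \cite{ST,HS2}. The translations with $\Delta=0$ are rigid, in the sense that they admit only nets of previously known types (Theorem~\ref{t:char}).

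For a dilation, the equations are equivalent to the isomonodromy system of four-dimensional semisimple Frobenius manifolds (Theorem~\ref{t:dil}). This covers homogeneous solutions of Lam\'e's system of every degree, and degree zero is the case left open in \cite{ST}. The family contains Painlev\'e~VI transcendents, and we give no closed formula for it. We prove that an extension across the set $\Delta=0$ is unique, but we do not decide which solutions have one.

Section~\ref{s2} collects the equations. Section~\ref{s3} contains the symmetry group and the invariant nets. Section~\ref{s4} treats their continuation and the nets with larger symmetry groups. In Section~\ref{s5} we pass to hypersurfaces and show that the general members of our families are neither cyclic nor of Bianchi type. Two computations are placed in Appendix~\ref{app}.

\section{Lam\'e's system and conformally flat hypersurfaces}\label{s2}

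All maps are smooth, $U\subset\R^3$ is open and connected, and statements are local unless we say otherwise. Subscripts on $\ph$ denote partial derivatives. For $\ph\colon U\to(0,\pi/2)$ put
\[
g_\ph=\cos^2\!\ph\,dx_1^2+dx_2^2+\sin^2\!\ph\,dx_3^2 .
\]

\begin{definition}
A \emph{Guichard net} with angle $\ph$ is a conformal local diffeomorphism $f\colon(U,g_\ph)\to\Sp^3$. We call $\ph$ a \emph{Guichard angle} if $g_\ph$ is conformally flat.
\end{definition}

By Liouville's theorem, a Guichard angle determines a net up to a M\"obius transformation. A generic hypersurface with principal curvatures $k_1<k_2<k_3$ and principal coframe $\omega_i$ has the M\"obius invariant \emph{conformal fundamental forms} $|(k_i-k_j)(k_i-k_m)|^{1/2}\omega_i$, where $i,j,m$ are distinct. We use the following result; see \cite{HJ1}, \cite[\S\S2.3.3, 2.4.6]{HJ2} and the introduction of \cite{BHS}.

\begin{theorem}[Hertrich-Jeromin]\label{t:HJ}
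A generic conformally flat hypersurface of $\Sp^4$ has coordinates $x_i$ such that the $dx_i$ are its conformal fundamental forms and its metric is conformal to some $g_\ph$. Conversely, every Guichard angle $\ph$ arises in this way from a hypersurface $F_\ph$, which is unique up to a M\"obius transformation.
\end{theorem}

The hypersurfaces with the angles $\ph^\lambda(x)=\ph(x/\lambda)$, $\lambda>0$, form the \emph{associated family} of $F_\ph$.

We shall need Lam\'e's system in every space form. Let $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(1,-1,1)$ and $\langle l,l\rangle=\sum\varepsilon_il_i^2$. The Lam\'e coefficients of $e^{2u}g_\ph$ form the null vector $l=e^u(\cos\ph,1,\sin\ph)^T$. For $i\ne j$ put $h_{ij}=\partial_jl_i/l_j$ and
\[
\theta_i=l_i\,dx_i,\qquad \Omega_{ij}=h_{ji}\,dx_j-h_{ij}\,dx_i,\qquad \Theta_{ij}=h_{ij}\,dx_j-\varepsilon_i\varepsilon_jh_{ji}\,dx_i .
\]
Thus $\Omega$ and $\Theta$ are $1$-forms with values in $\so(3)$ and $\so(2,1)$, and $d\theta=\Omega\wedge\theta$. The metric $e^{2u}g_\ph$ has constant curvature $K$ if and only if
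\begin{equation}\label{lame}
dl=\Theta l,\qquad d\Theta=\Theta\wedge\Theta,\qquad d\Omega=\Omega\wedge\Omega-K\,\theta\wedge\theta^T .
\end{equation}
Indeed, the first equation combines the definition of $h$ with the derivative of $\langle l,l\rangle=0$, and the third is the structure equation. The third gives $\partial_kh_{ij}=h_{ik}h_{kj}$, so the $(i,j)$ entry of $d\Theta-\Theta\wedge\Theta$ is a multiple of $dx_i\wedge dx_j$. This matrix annihilates $l$, and therefore vanishes. For $K=0$, \eqref{lame} is the first order system of \cite{ST}. It also makes sense at points where $l_1l_3=0$.

To work with $\ph$ alone, put
\[
p=\frac{2\ph_{12}}{\sin2\ph},\quad q=\frac{2\ph_{23}}{\sin2\ph},\quad m=\frac{\ph_{22}-\ph_{11}+\ph_{33}}{\sin2\ph},\quad n=\frac{\ph_{22}+\ph_{11}-\ph_{33}}{\sin2\ph}.
\]
The Schouten tensor of $g_\ph$ is $P=P^0+\frac12\ph_2^2\,g_\ph$, where
\begin{equation}\label{P0}
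P^0=\cos^2\!\ph\,\big[m(dx_1^2-dx_2^2)-2p\,dx_1dx_2\big]+\sin^2\!\ph\,\big[n(dx_2^2-dx_3^2)+2q\,dx_2dx_3\big].
\end{equation}
The next lemma is a reformulation of \cite[Theorems 1 and 4]{BHS}. Both the lemma and \eqref{P0} are verified in Appendix~\ref{app}.

\begin{lemma}\label{l:hess}
Let
\[
H=P^0+\tfrac12(\ph_1^2+\ph_2^2+\ph_3^2)(dx_1^2+dx_3^2)+2\ph_1\ph_3\,dx_1dx_3 .
\]
Then $\ph$ is a Guichard angle if and only if $\partial_kH_{ij}=\partial_jH_{ik}$ for all $i,j,k$.
\end{lemma}

\section{The symmetry group and the invariant nets}\label{s3}

\subsection{The symmetry group of Guichard nets}

Guichard nets are the solutions of a first order system for $f$. Its point symmetries are the local diffeomorphisms of $\R^3\times\Sp^3$ that preserve the set of tangent planes to graphs of nets. Let $\fa$ be the Lie algebra of the vector fields
\[
Y=\sum_i y_i\partial_i,\qquad y_i=ax_i+a_i,\qquad a,a_i\in\R .
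\]

\begin{theorem}\label{t:sym}
The Lie algebra of point symmetries of Guichard nets is $\fa\oplus\so(4,1)$. The point symmetries are the maps $(x,f)\mapsto(\lambda\Pi x+x^0,\,Tf)$, where $\lambda>0$, $\Pi$ is a signed permutation matrix that preserves the $x_2$-axis, and $T$ is a M\"obius transformation.
\end{theorem}

\begin{proof}
These maps are clearly symmetries. For the converse we use a stereographic chart. The system says that $M=df$ has columns $l_iE_i$, where the $E_i$ are orthonormal and $\langle l,l\rangle=0$. Every such $M$ is the differential of an affine solution. A vector field with components $\xi(x,f)$ and $\eta(x,f)$ changes $M$ at the rate
\[
\dot M=\eta_x+(\eta_fM-M\xi_x)-M\xi_fM .
\]
It is a symmetry if and only if $M^T\dot M+\dot M^TM$ is diagonal, with entries $d_i$ such that $\sum\varepsilon_id_i=0$. Since $M$ may be rescaled, each of the three terms of $\dot M$ satisfies this condition separately.

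For the first and third terms, the $(i,j)$ entry gives $l_i\,E_i\cdot N_j+l_j\,E_j\cdot N_i=0$, where the $N_i$ are the columns of $\eta_x$ or the rows of $\xi_f$. Replacing $E_i$ by $-E_i$ shows that both summands vanish. As the frame is arbitrary, $\eta_x=\xi_f=0$. For the middle term we get
\[
l_il_j\,E_i\cdot(\eta_f+\eta_f^T)E_j=l_i^2\,\partial_j\xi^i+l_j^2\,\partial_i\xi^j ,
\]
and again both sides vanish. So $\eta$ is a conformal field, and $\xi_x$ is diagonal because $l_i/l_j$ can vary. The remaining condition is $\sum\varepsilon_il_i^2\,\partial_i\xi^i=0$ for all null $l$. Hence the three functions $\partial_i\xi^i$ are equal, and thus constant.

A point symmetry induces an automorphism of this algebra. It preserves the radical $\fa$ and its centralizer $\so(4,1)$, so it is a product of a map of $x$ and a map of $f$. The second map normalizes $\so(4,1)$, whose isotropy algebras determine the conformal structure, so it is a M\"obius transformation. The first normalizes $[\fa,\fa]$, so it is affine. Its linear part preserves the pencil spanned by $dx_1^2+dx_2^2$ and $dx_2^2+dx_3^2$. It therefore permutes the three degenerate members of the pencil and fixes the indefinite one, $dx_1^2-dx_3^2$, up to scale. Their kernels are the coordinate axes, and the claim follows.
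\end{proof}

The algebra of \cite{ST} consists of $\fa$ and the homotheties of Euclidean space. The three special conformal fields do not act on $l$ alone.

\subsection{Group invariant solutions}

A net $f$ is invariant under $Y+Z\in\fa\oplus\so(4,1)$ if $f_*Y=Z\circ f$. By Liouville's theorem, such a $Z$ exists if and only if $Y\ph=0$, and it is then unique. The symmetry algebra of the net is therefore isomorphic to
\[
\fs(\ph)=\{Y\in\fa:\ Y\ph=0\}.
\]
Fix $Y\neq0$. If $a=0$, it is a translation. If $a\ne0$, we call it a dilation, and we may take it to be $D=\sum x_i\partial_i$. We start with three lemmas.

On the plane $\{\xi\in\R^3: y\cdot\xi=0\}$ define real quadratic forms $Q_1,Q_2,Q_3$ by
\begin{equation}\label{Q}
\begin{aligned}
Q_1-\ii Q_2&=(y_1+\ii y_2)\big(\xi_3^2-(\xi_1-\ii\xi_2)^2\big),\\
Q_3+\ii Q_2&=(y_3+\ii y_2)\big(\xi_1^2-(\xi_3-\ii\xi_2)^2\big).
\end{aligned}
\end{equation}
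The two expressions for $Q_2$ differ by $2\xi_2\,y\cdot\xi=0$. On this plane we also have
\begin{equation}\label{Q13}
Q_1=y_1|\xi|^2+2y_3\xi_1\xi_3,\qquad Q_3=y_3|\xi|^2+2y_1\xi_1\xi_3 .
\end{equation}
For a symmetric matrix $G$ with $Gy=0$, let $Q_i[G]$ be the result of replacing $\xi_j\xi_k$ by $G_{jk}$. If $P^0$ is formed with $G$ in place of the Hessian of $\ph$, then \eqref{P0} gives
\begin{equation}\label{PY}
P^0(Y,\cdot)=\tfrac12\cot\ph\,Q_1[G]\,dx_1+\frac{Q_2[G]}{\sin2\ph}\,dx_2-\tfrac12\tan\ph\,Q_3[G]\,dx_3 .
\end{equation}

\begin{lemma}\label{l:Q}
If $\Delta\neq0$, $Gy=0$ and all $Q_i[G]$ vanish, then $G=0$. In particular, $Q_1,Q_2,Q_3$ are linearly independent.
\end{lemma}

\begin{proof}
By \eqref{Q}, $G_{12}=G_{23}=G_{22}=0$ and $G_{11}=G_{33}$. Then $Gy=0$ reads $y_1G_{11}+y_3G_{13}=y_3G_{11}+y_1G_{13}=0$, and $y_1^2\neq y_3^2$. The matrices with $Gy=0$ form a space of dimension three, which gives the last claim.
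\end{proof}

Now let $l$ be a solution of \eqref{lame} with $Yl=cl$, where $c$ is a constant. Then $Yh_{ij}=-ah_{ij}$, so $\Omega$ and $\Theta$ are invariant under $Y$. Put $A=\Omega(Y)$, $B=\Theta(Y)$ and $v=\theta(Y)$. Cartan's formula for the Lie derivative gives
\begin{equation}\label{red}
\begin{gathered}
dA=[\Omega,A]+K(v\theta^T-\theta v^T),\qquad dB=[\Theta,B],\qquad dl=\Theta l,\\
Bl=cl,\qquad\langle l,l\rangle=0 .
\end{gathered}
\end{equation}
Let $X=\diag(x_i)$ and $\by=\diag(y_i)$. The definitions of $\Omega$ and $\Theta$ imply $\Omega\wedge dX+dX\wedge\Theta=0$. Contracting with $Y$, we obtain
\begin{equation}\label{star}
\Omega\by-\by\Theta=A\,dX-dX\,B .
\end{equation}
Where $\Delta\neq0$, the map $(S,T)\mapsto S\by-\by T$ is injective on $\so(3)\oplus\so(2,1)$. There \eqref{star} determines $\Omega$ and $\Theta$, and explicitly
\begin{equation}\label{h}
h_{ij}=\frac{y_jB_{ij}+\varepsilon_i\varepsilon_j\,y_iA_{ij}}{y_j^2-\varepsilon_i\varepsilon_j\,y_i^2}.
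\end{equation}
We call \eqref{red} and \eqref{h} the \emph{reduced system} for $(A,B,l)$. The next lemma adapts a standard argument for curved flats of finite type \cite{FP}. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:frob}
Suppose that $K(a+c)=0$ and that $\Delta\ne0$ at $x^0$. Every triple $(A,B,l)$ with $l\neq0$, $\langle l,l\rangle=0$ and $Bl=cl$ is the value at $x^0$ of a unique germ of solution of the reduced system. This solution is analytic and satisfies \eqref{lame}, $Yl=cl$ and
\begin{equation}\label{dv}
dv=\Omega v+(a+c)\theta-A\theta .
\end{equation}
\end{lemma}

The third lemma chooses a metric in the conformal class. Let $\ph$ be any function with $Y\ph=0$, and write $g=g_\ph$. Since $\mathcal L_Yg=2ag$, we have $\nabla Y=aI+\Sigma$ with $\Sigma$ skew. Define $w$ by $g(w,\cdot)=P(Y,\cdot)$. Note that $\Sigma$ depends on the $1$-jet of $\ph$ and $w$ on its $2$-jet. The metric $e^{2u}g$ has constant curvature $K$ if and only if
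\begin{equation}\label{conf}
P-\nabla^2u+du^2-\tfrac12|du|^2g=\tfrac12Ke^{2u}g .
\end{equation}
Evaluating this on $Y$, and writing $\zeta=\grad u$, we get
\begin{equation}\label{gradYu}
\grad(Yu)=w+(a+Yu)\zeta-\Sigma\zeta-\tfrac12\big(|\zeta|^2+Ke^{2u}\big)Y .
\end{equation}

\begin{lemma}\label{l:scale}
Let $Y\ph=0$ and $Y(x^0)\neq0$. There are a number $K\ge0$ and a vector $\zeta$ at $x^0$, depending only on the $2$-jet of $\ph$ at $x^0$, such that with $c=g(Y,\zeta)$
\begin{equation}\label{eig}
K(a+c)=0,\qquad w+(a+c)\zeta-\Sigma\zeta=\tfrac12(|\zeta|^2+K)Y .
\end{equation}
If $\ph$ is a Guichard angle, there is a function $u$ with $u(x^0)=0$ and $\grad u(x^0)=\zeta$ such that $l=e^u(\cos\ph,1,\sin\ph)^T$ satisfies \eqref{lame} and $Yl=cl$.
\end{lemma}

\begin{proof}
Give $\R\oplus T_{x^0}U\oplus\R$ the Lorentzian form $|\zeta|^2-2\tau_0\tau$. The linear map
\[
(\tau_0,\zeta,\tau)\mapsto\big(a\tau_0+g(Y,\zeta),\ \tau Y+\Sigma\zeta-\tau_0w,\ -g(w,\zeta)-a\tau\big)
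\]
is skew. (It is the usual description of a conformal field as an element of $\so(4,1)$.) Its flow acts on the closed ball of timelike and null lines, so by Brouwer's theorem it has a timelike or null eigenvector. The only such vectors with $\tau_0=0$ are the $(0,0,\tau)$, and these are not eigenvectors because $Y\neq0$. So the eigenvector may be written $(1,\zeta,\tau)$, with $K=2\tau-|\zeta|^2\ge0$. Its eigenvalue is $a+c$, and skewness gives $K(a+c)=0$. Its middle component gives the other equation in \eqref{eig}.

A conformally flat class contains a local metric $\hat g=e^{2u}g$ with any prescribed constant curvature and any prescribed $1$-jet of $u$. In flat coordinates it is the Euclidean metric divided by the square of a quadratic polynomial. Choose $\hat g$ with the data $K$, $0$, $\zeta$, and put $\chi=a+Yu$. Then $\mathcal L_Y\hat g=2\chi\hat g$, and the Lie derivative of the Schouten tensor gives $\hat\nabla^2\chi=-K\chi\hat g$. By \eqref{gradYu} and \eqref{eig}, $d\chi$ and $K\chi$ vanish at $x^0$. Hence $\chi$ is constant, and $Yu=c$.
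\end{proof}

An \emph{invariant $2$-jet} at $x^0$ is the $2$-jet of a function with values in $(0,\pi/2)$ that is annihilated by $Y$. If $Y(x^0)\ne0$, these jets form a connected manifold of dimension six.

\begin{theorem}\label{t:jets}
Let $Y\in\fa$.
\begin{itemize}
\item[a)] If $\Delta\neq0$ at $x^0$, every invariant $2$-jet at $x^0$ is the $2$-jet of exactly one germ of $Y$-invariant Guichard angle. This germ is analytic and comes from a solution of the reduced system with $K\geq0$ and $K(a+c)=0$.
\item[b)] If $Y$ is a dilation, two $Y$-invariant Guichard angles on $U$ coincide as soon as they have the same $2$-jet at one point where $Y\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
a) By Lemma~\ref{l:scale}, an invariant Guichard angle comes from a solution of the reduced system. The constants $K$, $c$ and the $1$-jet of $l$ at $x^0$ depend only on the $2$-jet of the angle. Uniqueness and analyticity now follow from Lemma~\ref{l:frob}.

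For existence, let $\ph^0$ be an invariant function with the given $2$-jet, and take $K,\zeta,c$ from Lemma~\ref{l:scale}. Consider the $1$-jet at $x^0$ of $l=e^u(\cos\ph^0,1,\sin\ph^0)^T$, where $u(x^0)=0$ and $\grad u(x^0)=\zeta$. It defines $h$, $A$ and $B$ at $x^0$, with $Bl=Yl=cl$. Lemma~\ref{l:frob} gives a solution with this $1$-jet. Its angle $\ph$ is an invariant Guichard angle with the same $1$-jet as $\ph^0$. Comparing \eqref{gradYu} for $\ph$ with \eqref{eig} for $\ph^0$, we see that the two functions have the same $w$ at $x^0$. The difference $G$ of their Hessians satisfies $Gy=0$, since both are invariant. By \eqref{PY} and Lemma~\ref{l:Q}, $G=0$.

b) Take $Y=D$. Since $U\setminus\{0\}$ is connected, it is enough to show that the $2$-jet at a point $x^0\neq0$ determines the germ. By a) we may assume $\Delta(x^0)=0$. Lemma~\ref{l:scale} gives two solutions of \eqref{red} with the same $K$ and $c$, and the same $l$ and $h$ at $x^0$. Exactly one of the three factors in \eqref{Delta} vanishes at $x^0$. Let $i,j$ be the indices in that factor, and let $k$ be the third index.

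Follow a ray $x^0+t\xi$ on which $\Delta\neq0$ for small $t>0$. Let $e(t)$ be the maximum over $[0,t]$ of the differences between the two values of $l,h_{ik},h_{ki},h_{jk},h_{kj}$. The $(i,j)$ entries of the right-hand sides in \eqref{red} involve only these functions. So the differences of $A_{ij}$ and $B_{ij}$ are $O(te(t))$. The linear map $(h_{ij},h_{ji})\mapsto(A_{ij},B_{ij})$ has an inverse of norm $O(1/t)$, so the differences of $h_{ij}$ and $h_{ji}$ are $O(e(t))$. The other equations in \eqref{red}, together with \eqref{h}, now give $e(t)=O(te(t))$. Thus the solutions agree for small $t$. Further along the ray they solve a regular ordinary differential equation. Such rays fill a dense subset of a small ball about $x^0$, so the germs agree.
\end{proof}

\subsection{Solutions invariant under a translation}

Let $y$ be constant, and let $\ph$ be an invariant Guichard angle. By Lemma~\ref{l:hess}, $\partial_j(Hy)_i=YH_{ij}=0$, so $Hy$ is a constant vector. By \eqref{Q13} and \eqref{PY}, this says that
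\begin{equation}\label{T}
\cot\ph\;Q_1(\partial)\ph+Q_1(d\ph),\qquad \frac{Q_2(\partial)\ph}{\sin2\ph},\qquad -\tan\ph\;Q_3(\partial)\ph+Q_3(d\ph)
\end{equation}
are constant. We first use this when $\Delta=0$. In the next theorem, parts a) and b) are the known cases of \cite{Laf,Suy}, and $\tilde\ph$ is defined by $\sinh\tilde\ph=\cot\ph$.

\begin{theorem}\label{t:char}
Up to symmetries and scale, a nonzero translation $Y$ with $\Delta=0$ is one of the following. In each case an invariant function $\ph$ is a Guichard angle if and only if the stated condition holds for some constants $\nu,\omega$.
\begin{itemize}
\item[a)] $Y=\partial_2$, and $\ph_{11}-\ph_{33}=\nu\sin2\ph$.
\item[b)] $Y=\partial_3$, and $\tilde\ph_{11}+\tilde\ph_{22}=\nu\sinh2\tilde\ph$.
\item[c)] $Y=\partial_1+\beta\partial_2+\partial_3$. With $\sigma=x_1-x_3$ and $z=x_2-\frac\beta2(x_1+x_3)$, either $\ph=\omega z+F(\sigma)$ with $F$ arbitrary, or $\ph=\ph(z+\omega\sigma)$ with $\ph''=\nu\sin2\ph$.
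\end{itemize}
\end{theorem}

\begin{proof}
The list of fields follows from \eqref{Delta}. In a) and b), $g_\ph$ is conformal to the product of a line and a surface. The metric of the surface is $\cos^2\!\ph\,dx_1^2+\sin^2\!\ph\,dx_3^2$ or $\sinh^2\!\tilde\ph\,dx_1^2+\cosh^2\!\tilde\ph\,dx_2^2$. Such a product is conformally flat exactly when the surface has constant curvature, which is the stated equation.

In c), on invariant functions, $Q_1(\partial)=Q_3(\partial)=(1+\beta^2)\partial_z^2$ and $Q_2(\partial)=-2(1+\beta^2)\partial_\sigma\partial_z$. So \eqref{T} gives constants $\nu,\mu,c_1$ with
\[
\ph_{zz}=\nu\sin2\ph,\qquad\ph_{\sigma z}=\mu\sin2\ph,\qquad\ph_z^2=c_1-2\nu\cos^2\!\ph .
\]
If $\nu=0$, then $\ph_z$ is constant, which is the first alternative. If $\nu\neq0$, the $\sigma$-derivative of the last equation gives $\nu\ph_\sigma=\mu\ph_z$, which is the second.

Conversely, in the first alternative $P^0=0$, so $g_\ph$ has constant curvature $\omega^2$. Next let $\ph=\ph(\xi)$, where $\xi$ is any linear form and $\ph''=\nu\sin2\ph$. Then $(\ph')^2+2\nu\cos^2\!\ph$ is constant, and substitution shows that $H+2\nu\cos^2\!\ph\,d\xi^2$ has constant coefficients. So Lemma~\ref{l:hess} applies.
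\end{proof}

The two families in c) are, respectively, cyclic and of Bianchi type. Now let $\Delta\neq0$. After a symmetry we may assume $y_3>|y_1|$. Put $\rho_1=(y_1^2+y_2^2)^{1/2}$ and $\rho_3=(y_2^2+y_3^2)^{1/2}$.

\begin{lemma}\label{l:st}
There are independent linear forms $s,t$, annihilated by $Y$, such that on invariant functions
\[
\rho_3Q_1(\partial)=\partial_s^2-\partial_t^2,\qquad(y_3^2-y_1^2)^{1/2}Q_2(\partial)=2\partial_s\partial_t,\qquad\rho_1Q_3(\partial)=\partial_s^2+\partial_t^2 .
\]
\end{lemma}

\begin{proof}
The second factors on the right of \eqref{Q} both have modulus $|\xi_1+\xi_3+\ii\xi_2|\,|\xi_1-\xi_3+\ii\xi_2|$. Hence $\rho_3^2(Q_1^2+Q_2^2)=\rho_1^2(Q_3^2+Q_2^2)$. By \eqref{Q13}, $Q_3$ is positive definite. So the complex binary form $Q=\rho_3Q_1+\ii(y_3^2-y_1^2)^{1/2}Q_2$ has modulus $\rho_1Q_3$.

Write $Q=\ell_1\ell_2$ with complex linear factors. As $Q_3$ is irreducible over $\R$, both $|\ell_j|^2$ are multiples of $Q_3$. Thus $\ell_2$ is proportional to $\ell_1$ or to $\bar\ell_1$. The latter would contradict Lemma~\ref{l:Q}. So $Q=\ell^2$ with $|\ell|^2=\rho_1Q_3$. The real and imaginary parts of $\ell$ form a basis $\partial_s,\partial_t$ of $\R^3/\R y$.
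\end{proof}

For example, if $y=(0,1,1)$, then $s$ and $t$ are $x_1/\sqrt2\pm(x_3-x_2)/2$.

\begin{theorem}\label{t:genus2}
Let $Y$ be a translation with $\Delta\ne0$, and let $s,t$ be as in Lemma~\ref{l:st}.
\begin{itemize}
\item[a)] A function $\ph(s,t)$ is a Guichard angle if and only if, for some constants $\kappa,J,J'$,
\begin{equation}\label{U}
\begin{aligned}
\ph_{st}&=2\kappa\sin2\ph,\\
\ph_{ss}\cos2\ph-\ph_{tt}&=(J-\ph_s^2)\sin2\ph,\\
\ph_{tt}\cos2\ph-\ph_{ss}&=(J'-\ph_t^2)\sin2\ph .
\end{aligned}
\end{equation}
The three constants and the values of $\ph\in(0,\pi/2)$, $\ph_s$, $\ph_t$ at a point can be prescribed freely.
\item[b)] The solutions with $\kappa=0$ are $\ph=F(s)+G(t)$, where $F''=-\nu\sin2F$ and $G''=\nu\sin2G$ for a constant $\nu$.
\item[c)] If $\kappa\neq0$, then $e^{-2\ii\ph}=-\mu_1\mu_2/\kappa^2$, where the points $(\mu_j,w_j)$ move on a fixed curve
\[
w^2=4\lambda R(\lambda),\qquad R=\lambda^4-J\lambda^3+J_0\lambda^2-\kappa^2J'\lambda+\kappa^4 .
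\]
Wherever $\mu_1\neq\mu_2$, they satisfy
\begin{equation}\label{dub}
(\mu_1-\mu_2)\,d\mu_1=w_1(ds-\mu_2\,dt/\kappa),\qquad(\mu_2-\mu_1)\,d\mu_2=w_2(ds-\mu_1\,dt/\kappa).
\end{equation}
For generic initial data $R$ has simple roots. Whenever it does, there are constants $s_0,t_0\in\C$ with
\[
e^{-2\ii\ph}=\kappa^{-2}\wp_{12}(t/\kappa+t_0,\;s+s_0).
\]
\end{itemize}
\end{theorem}

Here $\wp_{12}$ is the Kleinian function of the curve \cite{BEL}. It is the abelian function that takes the value $-\mu_1\mu_2$ at the point $\sum_j\int_\infty^{(\mu_j,w_j)}(d\lambda/w,\ \lambda\,d\lambda/w)$.

\begin{proof}
a) By Lemma~\ref{l:st}, the constancy of \eqref{T} means that the first equation of \eqref{U} holds and that
\[
\cot\ph\,(\ph_{ss}-\ph_{tt})+\ph_s^2-\ph_t^2=J-J',\qquad-\tan\ph\,(\ph_{ss}+\ph_{tt})+\ph_s^2+\ph_t^2=J+J' .
\]
The sum and difference of these give the other two equations.

Conversely, \eqref{U} expresses the second derivatives of $\ph$ through its $1$-jet and the constants, and the $2$-jet in turn determines the constants. Any choice of the six data thus defines an invariant $2$-jet. By Theorem~\ref{t:jets}, it is the jet of a Guichard angle, which solves \eqref{U} with the chosen constants. A solution of \eqref{U} is determined by its $1$-jet, so every solution is obtained in this way.

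For b) and c) we use the classical method of finite-gap integration of the sine-Gordon equation \cite{KK}. Differentiating the second equation of \eqref{U} in $s$ gives
\[
\ph_{sss}=2\ph_s(J-\ph_s^2)+4\kappa\ph_t .
\]
Here we have cancelled a factor $\cos2\ph$. If that factor vanishes on an open set, then $\ph$ is constant there and the identity is trivial. Define polynomials in $\lambda$ by
\[
b=\lambda^2+b_1\lambda-\kappa^2e^{-2\ii\ph},\qquad b_1=\tfrac12(\ph_s^2-J+\ii\ph_{ss}),\qquad r=\ph_s\lambda+\kappa\ph_t .
\]
A bar will denote conjugation of the coefficients. Comparing coefficients, we find
\begin{equation}\label{lax}
\begin{aligned}
\partial_sb&=-2\ii\ph_sb+2\ii\lambda r,&\qquad\partial_tb&=2\ii\kappa e^{-2\ii\ph}r,\\
\partial_sr&=-\ii(b-\bar b),&\lambda\,\partial_tr&=-\ii\kappa\big(e^{2\ii\ph}b-e^{-2\ii\ph}\bar b\big).
\end{aligned}
\end{equation}

b) If $\kappa=0$, then $\ph=F(s)+G(t)$ and $\partial_sb_1=-2\ii F'b_1$. After moving a constant between $F$ and $G$, we have $2b_1=\nu e^{-2\ii F}$ with $\nu$ real. Thus $F''=-\nu\sin2F$ and $(F')^2-J=\nu\cos2F$. The second equation of \eqref{U} then gives $G''=\nu\sin2G$. Conversely, such $F$ and $G$ solve \eqref{U} with $J=(F')^2-\nu\cos2F$ and $J'=(G')^2+\nu\cos2G$.

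c) By \eqref{lax}, the polynomial $R=b\bar b-\lambda r^2$ does not depend on $s$ or $t$. By \eqref{U} it has the stated form, with
\[
J_0=|b_1|^2-2\kappa^2\cos2\ph-2\kappa\ph_s\ph_t .
\]
Let $\mu_1,\mu_2$ be the roots of $b$, and put $w_j=-2\ii\mu_jr(\mu_j)$. Then $\mu_1\mu_2=-\kappa^2e^{-2\ii\ph}$ and $w_j^2=4\mu_jR(\mu_j)$. The first line of \eqref{lax}, evaluated at $\lambda=\mu_j$, is \eqref{dub}.

For fixed $\kappa,J,J'$, the polynomial $R$ has a multiple root for only finitely many values of $J_0$. Also $J_0$ is a nonconstant analytic function of $(\ph,\ph_s,\ph_t)$. So the roots are simple for generic data.

Assume that the roots are simple. Suppose that a root $\mu$ of $b$ satisfies $r(\mu)=0$ on an open set. Then $R(\mu)=0$, so $\mu$ is constant, and the equation for $\partial_sr$ gives $\bar b(\mu)=0$. Thus $\mu$ is a double root of $R$, a contradiction. If $b$ had a double root $\mu$ on an open set, the equation for $\partial_sb$ would give $r(\mu)=0$, which we have just excluded. Hence $(\mu_1-\mu_2)w_1w_2\neq0$ on a dense open set. There \eqref{dub} yields
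\[
\frac{d\mu_1}{w_1}+\frac{d\mu_2}{w_2}=\frac{dt}\kappa,\qquad\frac{\mu_1\,d\mu_1}{w_1}+\frac{\mu_2\,d\mu_2}{w_2}=ds .
\]
This is Jacobi's inversion problem. The formula follows on an open set, and then everywhere by analyticity.
\end{proof}

If $R$ has a multiple root, the curve has geometric genus at most one, and \eqref{dub} involves only elliptic or elementary integrals.

\subsection{Solutions invariant under a dilation}

Let $Y=D$. Identify $\C^4$ with the complexified quaternions, with basis $1,e_1,e_2,e_3$. For $S\in\so(3,\C)$, let $\hat S$ be the imaginary quaternion such that $Sz=\hat Sz-z\hat S$ for all imaginary $z$. The formula $\iota(S,T)z=\hat Sz-z\hat T$ defines an isomorphism $\iota\colon\so(3,\C)\oplus\so(3,\C)\to\so(4,\C)$. With $\Lambda=\diag(1,\ii,1)$, put
\begin{gather*}
V=\iota(A,\Lambda B\Lambda^{-1}),\qquad\Gamma=\iota(\Omega,\Lambda\Theta\Lambda^{-1}),\\
W=\diag(x_1-\ii x_2+x_3,\ \ x_1+\ii x_2-x_3,\ \ -x_1-\ii x_2-x_3,\ \ -x_1+\ii x_2+x_3).
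\end{gather*}
The diagonal entries $W_j$ of $W$ are distinct exactly where $\Delta\neq0$.

\begin{theorem}\label{t:dil}
Let $Y=D$, and consider the region where $\Delta\neq0$.
\begin{itemize}
\item[a)] For $K=0$, the equations of the reduced system for $A$ and $B$ are equivalent to
\begin{equation}\label{iso}
dV=[\Gamma,V],\qquad\Gamma_{jk}=V_{jk}\,d\log(W_j-W_k).
\end{equation}
The solutions of Lam\'e's system in $\R^3$ with the Guichard condition that are homogeneous of degree $c$ correspond bijectively to the real initial data $(A,B,l)$ with $l_i>0$, $\langle l,l\rangle=0$ and $Bl=cl$. For each $c\in\R$ they form a six-parameter family.
\item[b)] Every dilation invariant Guichard angle is given by $e^{\ii\ph}=(l_1+\ii l_3)/l_2$. Here $V$ is a possibly complex solution of \eqref{iso}, and $l$ is a null eigenvector of $B$ with $dl=\Theta l$. If $c$ is its eigenvalue, then
\[
(c+\ii B_{13})\,e^{\ii\ph}=B_{12}+\ii B_{32}.
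\]
\end{itemize}
\end{theorem}

\begin{proof}
a) For a $3\times3$ matrix $M$ define $\mathcal E(M)z=-\sum M_{jk}\,e_jze_k$. The map $\mathcal E$ is injective, and
\[
[\iota(S,T),\mathcal E(M)]=\mathcal E(SM-MT),\qquad\mathcal E(X\Lambda^{-1})=W .
\]
Multiply \eqref{star} on the right by $\Lambda^{-1}$ and apply $\mathcal E$. Since $\by=X$, the result is $[\Gamma,W]=[V,dW]$, which is the formula for $\Gamma$. The first two equations of \eqref{red} become $dV=[\Gamma,V]$. The rest is Lemma~\ref{l:frob}. There are three parameters in $A$ and two in $l$, and the $B$ with $Bl=cl$ form an affine line.

b) Take $l$, $K$ and $c$ from Lemma~\ref{l:scale}. If $K=0$, we apply a). If $K>0$, then $a+c=0$, so $Y$ is a Killing field of the round metric $\hat g=\sum l_i^2dx_i^2$. Realize this sphere in $\C^2$, with unitary coordinates in which the rotation $Y$ is diagonal. One of these coordinates, $z$, is nonzero at the given point. It satisfies
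\[
Yz=\ii\vartheta z,\qquad\hat\nabla^2z=-Kz\hat g,\qquad\hat g(\grad z,\grad z)=-Kz^2 ,
\]
with $\vartheta$ constant. By \eqref{conf}, the complex metric $z^{-2}\hat g$ is flat. So $l/z$ is a complex solution of \eqref{lame} with $K=0$, homogeneous of degree $c-\ii\vartheta$, and it has the same angle. The derivation of \eqref{red} and \eqref{iso} applies to it without change. The last formula combines the first and third rows of $Bl=cl$.
\end{proof}

\begin{remark}
System \eqref{iso} is Dubrovin's system for four-dimensional semisimple Frobenius manifolds. It describes the isomonodromic deformations of $\partial_\lambda\psi=(W+V/\lambda)\psi$; see \cite{Dub}. The condition $A=0$ is preserved, and it gives
\[
\Theta_{ij}=\tfrac12B_{ij}\,d\log(\varepsilon_ix_i^2-\varepsilon_jx_j^2).
\]
Then $\frac12\Lambda B\Lambda^{-1}$ solves the analogous system of rank three, which reduces to a Painlev\'e~VI equation \cite{Dub}. For a translation, the computation in a) gives the commuting flows of the Manakov top on $\so(4)$ instead. That these flows linearize on abelian surfaces is well known \cite{Haine}, in agreement with Theorem~\ref{t:genus2}.
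\end{remark}

\section{Geometric properties of the invariant nets}\label{s4}

\subsection{Analytic continuation}

Complex solutions of the reduced system have movable poles. We show that the real solutions which describe nets have none. For a non-characteristic translation, the set $\Delta\ne0$ is all of $\R^3$. For $D$, it is the complement of the planes $x_1=\pm x_3$ and of the $x_1$- and $x_3$-axes.

\begin{theorem}\label{t:global}
A $Y$-invariant Guichard angle continues, as a real analytic function, along every path on which $\Delta\neq0$. In particular, an angle invariant under a non-characteristic translation extends to all of $\R^3$. The continued metric $g_\ph$ is conformally flat wherever $\sin2\ph\neq0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:jets}, it is enough to continue a real solution of the reduced system with $K\ge0$ and $K(a+c)=0$. We show that it stays bounded along a compact path. Norms are Euclidean, and $|A|^2=\sum A_{ij}^2$.

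By \eqref{red} and \eqref{dv}, $|A|^2+2K|v|^2$ is constant, so $A$ is bounded. The Guichard condition gives
\[
|v|^2=(y_1^2+y_2^2)\,l_1^2+(y_2^2+y_3^2)\,l_3^2,\qquad|l|^2=2(l_1^2+l_3^2).
\]
So $|v|$ and $|l|$ are comparable along the path. The form $\Omega$ is skew, and hence drops out of the derivative of $|v|^2$ computed from \eqref{dv}. This derivative is therefore bounded by a constant times $|v|^2$. By Gronwall's inequality, $|l|$ is bounded above and bounded away from zero.

It remains to bound $B$. Suppose first that $c=0$. The matrices in $\so(2,1)$ that annihilate $l$ are the multiples of the Lorentzian cross product with $l$. Both this cross product and $B$ solve $dB=[\Theta,B]$, so the multiple is constant.

Suppose now that $c\neq0$. At the initial point, $B$ has a real null eigenvector $l^-$ with eigenvalue $-c$, and $\langle l,l^-\rangle\neq0$. Extend it by $dl^-=\Theta l^-$. It remains a null eigenvector, and $\langle l,l^-\rangle$ is constant. By \eqref{star}, the vector $\by l^-$ satisfies \eqref{dv} with $-c$ in place of $c$ and $dX\,l^-$ in place of $\theta$. The estimate above therefore bounds $l^-$. It follows that
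\[
B=c\,\frac{l\,\langle l^-,\cdot\,\rangle-l^-\langle l,\cdot\,\rangle}{\langle l,l^-\rangle}
\]
is bounded.

So the solution continues along the path. Since $l$ is null and nonzero, $l_2$ never vanishes, and $\ph=\arg(l_1+\ii l_3)$ continues as well.
\end{proof}

\subsection{Nets with larger symmetry groups}

We now allow arbitrary subgroups of the group in Theorem~\ref{t:sym}. It turns out that those of dimension at least two give no nets beyond the ones found in \cite{HS2,ST}.

\begin{theorem}\label{t:two}
A Guichard angle has $\dim\fs(\ph)\geq2$ if and only if, up to symmetries, one of the following holds.
\begin{itemize}
\item[a)] $\ph=\ph(\xi)$ for a linear form $\xi$, and either $\ph''=\nu\sin2\ph$, or $\xi=x_1-x_3$ and $\ph$ is arbitrary.
\item[b)] $\ph=c_0+c_1\log\big|(x_1+x_3)/(x_1-x_3)\big|$, or $\tilde\ph=c_0+c_1\arg(x_1+\ii x_2)$.
\end{itemize}
\end{theorem}

\begin{proof}
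These functions are Guichard angles by Theorem~\ref{t:char} and its proof, and each has two independent symmetries.

Conversely, suppose first that $\fs(\ph)$ contains a plane of translations, so that $\ph=\ph(\xi)$. If the plane contains $\partial_2$, then $\xi=\alpha_1x_1+\alpha_3x_3$, and Theorem~\ref{t:char}\,a) gives $(\alpha_1^2-\alpha_3^2)\ph''=\nu\sin2\ph$. Otherwise the plane contains some $\partial_1+\beta\partial_2+\partial_3$, and Theorem~\ref{t:char}\,c) applies. A function $\omega z+F(\sigma)$ has a second translational symmetry only if $\omega=0$ or $F$ is affine. In all cases we obtain a).

In the remaining case we may assume that $\fs(\ph)$ is spanned by $D$ and one translation $Y$. If $Y$ is non-characteristic, Theorem~\ref{t:global} extends $\ph$ analytically to $\R^3$. Then $D\ph=0$ makes $\ph$ constant, which is excluded. If $Y$ is as in Theorem~\ref{t:char}\,c), then $\ph=\omega z+F(\sigma)$, and $D\ph=0$ forces $\omega=0$. This is excluded as well.

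So $Y$ is a coordinate translation. In the equations of Theorem~\ref{t:char}\,a) and b), the left side is now homogeneous of degree $-2$ and the right side of degree $0$. Hence $\nu=0$. The solutions of degree zero of the wave and Laplace equations are those in b).
\end{proof}

\section{Conformally flat hypersurfaces}\label{s5}

We call $F_\ph$ \emph{self-associated} if its associated family is trivial. This means that there is a smooth family of local diffeomorphisms $\phi_\lambda$, with $\phi_1$ the identity, such that $F_{\ph^\lambda}\circ\phi_\lambda$ is M\"obius congruent to $F_\ph$ for $\lambda$ near $1$.

\begin{theorem}\label{t:hyp}
Let $F_\ph$ be a generic conformally flat hypersurface of $\Sp^4$.
\begin{itemize}
\item[a)] The M\"obius vector fields tangent to $F_\ph$ form a Lie algebra isomorphic to the algebra of translations in $\fs(\ph)$. Hence $F_\ph$ admits a local one-parameter group of M\"obius transformations if and only if, up to symmetries, $\ph$ is one of the functions in Theorems~\ref{t:char} and~\ref{t:genus2}.
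\item[b)] $F_\ph$ is self-associated if and only if $\fs(\ph)$ contains a dilation. These hypersurfaces are described by Theorems~\ref{t:jets} and~\ref{t:dil}.
\end{itemize}
\end{theorem}

\begin{proof}
a) A tangent M\"obius field preserves the forms $dx_i$ and the induced conformal class. So it restricts to a translation that annihilates $\ph$. The restriction map is injective, because a nonzero M\"obius field cannot vanish on a hypersurface.

Conversely, let $Y\ph=0$ with $y$ constant. By Theorem~\ref{t:HJ}, $F_\ph(x+ty)=T_tF_\ph(x)$ for some M\"obius transformations $T_t$. The hypersurface lies in no sphere, so $T_t$ is unique and smooth in $t$. Its derivative at $t=0$ is a tangent M\"obius field that restricts to $Y$.

b) By Theorem~\ref{t:HJ}, the congruence means that $\phi_\lambda(x)=x+b(\lambda)$ and $\ph\big((x+b(\lambda))/\lambda\big)=\ph(x)$. Differentiation at $\lambda=1$ gives a dilation in $\fs(\ph)$. Conversely, if a dilation with centre $x^*$ lies in $\fs(\ph)$, we take $b(\lambda)=(\lambda-1)x^*$.
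\end{proof}

By \cite{HS1}, a net is cyclic when $\ph_{12}=\ph_{23}=0$, or $\tilde\ph_{13}=\tilde\ph_{23}=0$, or the latter holds after the symmetry that exchanges $x_1$ and $x_3$.

\begin{corollary}
Let $Y\in\fa$ be non-characteristic at $x^0$. For a dense open set of invariant $2$-jets, the corresponding net is not cyclic, its angle is not a function of one linear form, and $\fs(\ph)=\R Y$. The hypersurface $F_\ph$ then belongs to none of the classes in \cite{HS1,HS2,Laf,ST}.
\end{corollary}

\begin{proof}
Each of the three cyclic conditions is an analytic condition on the $2$-jet. So is the condition that the Hessian has rank at most one. The manifold of invariant jets is connected, so it is enough to find one jet that violates all four conditions.

Take $d\ph(x^0)=0$ and a Hessian $G$ with $Gy=0$. Since $\Delta\neq0$, the vector $y$ lies on no coordinate axis. A generic such $G$ therefore has rank two and no vanishing off-diagonal entry. At a critical point of $\ph$, each cyclic condition forces two off-diagonal entries to vanish. So this jet has the required property. Finally, the angles in Theorem~\ref{t:two} are either functions of one linear form or cyclic. Hence $\dim\fs(\ph)=1$.
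\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of \eqref{P0} and of Lemma~\ref{l:hess}]
Write $C=\cos\ph$ and $S=\sin\ph$, and take $l=(C,1,S)^T$. Then
\[
\Omega_{12}=S\ph_2\,dx_1,\qquad\Omega_{23}=C\ph_2\,dx_3,\qquad\Omega_{13}=\ph_3\,dx_1+\ph_1\,dx_3 .
\]
The sectional curvatures of the coordinate planes are
\[
K_{12}=S^2(m+n)+\ph_2^2,\qquad K_{23}=-C^2(m+n)+\ph_2^2,\qquad K_{13}=m-n+\ph_2^2 .
\]
The mixed components of the Ricci tensor are $R_{12}=-C^2p$, $R_{23}=S^2q$ and $R_{13}=0$. This gives \eqref{P0}.

The forms $\pi_i=P^0(\partial_i/l_i,\cdot)$ are
\begin{gather*}
\pi_1=C(m\,dx_1-p\,dx_2),\qquad\pi_3=S(q\,dx_2-n\,dx_3),\\
\pi_2=-C^2(p\,dx_1+m\,dx_2)+S^2(n\,dx_2+q\,dx_3).
\end{gather*}
The metric is conformally flat if and only if the Cotton forms
\[
\mathcal C_i=d\pi_i-\sum_j\Omega_{ij}\wedge\pi_j+\ph_2\,d\ph_2\wedge\theta_i
\]
vanish. Put $H_i=\sum_jH_{ij}\,dx_j$. We claim that $dH_i=l_i\,\mathcal C_i$, which proves the lemma.

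For $i=2$ we have $H_2=\pi_2$ and $\sum_j\Omega_{2j}\wedge\pi_j=\ph_2\,d\ph_2\wedge dx_2$, so the claim holds. For $i=1$,
\begin{align*}
dH_1-C\,\mathcal C_1={}&-S\,d\ph\wedge\pi_1+\tfrac12d(\ph_1^2+\ph_2^2+\ph_3^2)\wedge dx_1+d(\ph_1\ph_3)\wedge dx_3\\
&+C(\Omega_{12}\wedge\pi_2+\Omega_{13}\wedge\pi_3)-C^2\ph_2\,d\ph_2\wedge dx_1 .
\end{align*}
The coefficients of $dx_1\wedge dx_2$, $dx_1\wedge dx_3$ and $dx_2\wedge dx_3$ are, respectively,
\begin{gather*}
SC\ph_2\big[m-(m+n)+(S^2n-C^2m)+C^2(m+n)\big],\\
\ph_3\big[SC(m-n)+\ph_{11}-\ph_{33}\big],\qquad\ph_3(\ph_{12}-SCp)+\ph_1(\ph_{23}-SCq).
\end{gather*}
All three vanish. The case $i=3$ follows by exchanging $x_1$ with $x_3$ and $\ph$ with $\pi/2-\ph$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:frob}]
Regard $x,A,B,l$ as coordinates, subject to $l\neq0$, $\langle l,l\rangle=0$ and $Bl=cl$. The differential equations in \eqref{red} are tangent to this manifold, since they give $d\langle l,l\rangle=0$ and $d(Bl-cl)=\Theta(Bl-cl)$. Define $h$ by \eqref{h}. Then $\Omega(Y)=A$ and $\Theta(Y)=B$, and both $\Omega\wedge dX+dX\wedge\Theta=0$ and \eqref{star} hold identically. We compute modulo the Pfaffian system \eqref{red}, and we put $N=v\theta^T-\theta v^T$.

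From $\theta=dX\,l$ we get $d\theta=\Omega\wedge\theta$. From $v=\by l$ and \eqref{star} we get
\[
dv=a\theta+\by\Theta l=a\theta+(\Omega\by-A\,dX+dX\,B)l ,
\]
which is \eqref{dv}.

Next we differentiate \eqref{star}. The terms containing $d\by=a\,dX$ cancel, so
\[
d\Omega\,\by-\by\,d\Theta=\big([\Omega,A]+KN\big)\wedge dX+dX\wedge[\Theta,B].
\]
We have $N\wedge dX=-\theta\wedge\theta^T\by$. Use \eqref{star} to eliminate $A\,dX$ from $\Omega\wedge A\,dX$, and to eliminate $dX\,B$ from $dX\,B\wedge\Theta$. The terms that still contain $A$ or $B$ cancel, because $\Omega\wedge dX+dX\wedge\Theta=0$. What is left is
\[
\big(d\Omega-\Omega\wedge\Omega+K\theta\wedge\theta^T\big)\by-\by\big(d\Theta-\Theta\wedge\Theta\big)=0 .
\]
The two brackets take values in $\so(3)$ and $\so(2,1)$. Since $\Delta\neq0$, both vanish. This gives \eqref{lame}, and it shows that $d(\Theta l)=0$ and $d[\Theta,B]=0$.

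Finally, \eqref{dv} gives
\[
dN=\Omega\wedge N+N\wedge\Omega+2(a+c)\,\theta\wedge\theta^T+[\theta\wedge\theta^T,A].
\]
Therefore
\begin{align*}
d\big([\Omega,A]+KN\big)&=[d\Omega-\Omega\wedge\Omega,A]-K(\Omega\wedge N+N\wedge\Omega)+K\,dN\\
&=2K(a+c)\,\theta\wedge\theta^T=0 .
\end{align*}
The system has analytic coefficients and satisfies the Frobenius condition. Its solutions satisfy $Yl=\Theta(Y)l=Bl=cl$.
\end{proof}

\end{document}
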